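# Orthogonal eigenvectors and their norms in the elliptic Spin Calogero–Sutherland model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an orthogonal eigenbasis of the elliptic Spin Calogero–Sutherland model for every nome, positive coupling and real twist, and derive a determinant formula for the norms. The Gelfand–Zetlin basis of Takemura and Uglov is recovered as a trigonometric special case.

## 1. Introduction

Consider $N\ge2$ particles on a circle, each with $n$ internal states, governed by the Hamiltonian

$$
H=-\sum_i\frac{\partial^2}{\partial x_i^2}+\sum_{i\ne j}k\Big(kV_0(x_i-x_j)-\kappa\,V_{U_i-U_j}(x_i-x_j)P_{ij}\Big),\qquad
V_u(x)=\sum_{m\in\mathbb Z}\frac{e^{-mu}}{4\sin^2\frac{x+\mathrm imL}{2}}. \tag{1.1}
$$

Here $k>0$, the sign $\kappa$ is $+$ for bosons and $-$ for fermions, and $P_{ij}$ exchanges two spins. The nome is $p=e^{-L}\in[0,1)$. The twist $U$ is a real diagonal $n\times n$ matrix whose eigenvalues differ by less than $L$, and $U_i$ is its copy on the $i$-th spin. The function $V_0$ is the Weierstrass function up to a constant, so $U=0$ gives the $SU(n)$-invariant elliptic model. At $p=0$ the twist drops out, leaving the trigonometric model of [BGHP].

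The case $p=0$ is well understood. Takemura and Uglov [TU] obtained an orthogonal eigenbasis, with product formulas for the norms, by diagonalizing the Gelfand–Zetlin subalgebra of the Yangian symmetry. This basis is related to Macdonald polynomials [U] and to Jack polynomials with prescribed symmetry [BF, D]. For $n=2$ it was extended to a family of Bethe bases in [FLLS], and norms in the associated Haldane–Shastry chain were studied in [JLM].

For $p>0$ no Yangian symmetry is available. The scalar model was treated by perturbation theory in [KT]. For the untwisted spin model, Chalykh [Ch] constructed a large commutative algebra of integrals, using the elliptic Dunkl operators of [BFV] and the method of [EFMV]. As far as we know, it has not been shown that these integrals separate the states. Nor do we know of a norm formula for general $N$ and $k$.

This paper solves both problems for (1.1). The Gelfand–Zetlin algebra is replaced by the centre of a rational Cherednik algebra, acting as in [Ch]. We prove that for all $p$, $k$ and $U$:

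- its real elements act by symmetric operators, which have a complete set of analytic joint eigenvectors;
- each joint eigenspace is a single irreducible multiplet of the group of unitary matrices commuting with $U$.

The second property comes from the Taylor expansion of an eigenvector at the point where all particles meet.

To find the norms we vary the twist and the nome together. The eigenvalues then obey a classical Hamilton–Jacobi equation, and the norms obey the associated transport equation. Integration gives the trigonometric product, multiplied by an exponential and divided by a Hessian. The formula is a convergent series near the Gelfand–Zetlin point and holds elsewhere by analytic continuation. Coinciding twists are reached by a limit.

The classical system involved is the non-autonomous elliptic Calogero–Moser system of isomonodromy theory [LO, Ta], which was applied to the two-particle spectrum in [BGG]. Gaudin eigenvalues were interpreted as Calogero–Moser momenta in [MTV]. An exponential factor like ours occurs in connection formulas for the Heun equation [LN].

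Section 2 defines the model. Section 3 collects facts on the Cherednik algebra, and Section 4 constructs its action. Section 5 proves the decomposition into joint eigenspaces (Theorem 1). Section 6 gives the norm formula (Theorem 2), and Section 7 gives the eigenbasis of the spin model (Theorem 3). Two proofs are placed in the Appendix.

## 2. Definition of the model

### 2.1 The space of states

Put $\mathbb T=(\mathbb R/2\pi\mathbb Z)^N$ and $z_j=e^{\mathrm ix_j}$. Let $\mathcal H$ be the $L^2$ space with scalar product

$$
\langle f,g\rangle=\frac1{N!}\int_{\mathbb T}\bar f g\prod_{i<j}|z_i-z_j|^{2k}\frac{dx}{(2\pi)^N},
$$

and let $\mathcal O\subset\mathcal H$ consist of the real-analytic functions. The operator $K_{ij}$ exchanges $x_i$ and $x_j$. States are the vectors $\Psi\in\mathcal H\otimes(\mathbb C^n)^{\otimes N}$ with $K_{ij}\Psi=\kappa P_{ij}\Psi$. The physical wave function is $\prod_{i<j}|z_i-z_j|^k\Psi$, and operators are conjugated accordingly. This is the setting of [TU], whose parameter $\alpha$ is $1/k$.

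The operators

$$
D_i=z_i\frac{\partial}{\partial z_i}+\frac k2\sum_{j\ne i}\frac{z_i+z_j}{z_i-z_j}(1-K_{ij})+\frac k2\sum_{j\ne i}\operatorname{sgn}(j-i)K_{ij}
$$

commute and are symmetric on $\mathcal O$. In the notation of [TU], $D_i=kd_i+k(N+1)/2$. Their joint eigenfunctions are the non-symmetric Jack polynomials $E_\eta$, $\eta\in\mathbb Z^N$, which form an orthogonal basis. The joint eigenvalues

$$
\xi_i(\eta)=\eta_i+k\Big(\tfrac{N+1}2-\#\{j\le i:\eta_j\ge\eta_i\}-\#\{j>i:\eta_j>\eta_i\}\Big)
$$

are distinct for distinct $\eta$. We normalize $E_\eta=1$ at $x=0$. Opdam's norm and evaluation formulas [O] then give, with $\xi=\xi(\eta)$,

$$
\|E_\eta\|^2=\frac1{N!}\prod_{j=1}^N\frac{\Gamma(jk+1)^2}{\Gamma(k+1)^2}\prod_{i<j}\frac{\Gamma(|\xi_i-\xi_j|-k+\epsilon_{ij})}{\Gamma(|\xi_i-\xi_j|+k+\epsilon_{ij})}. \tag{2.1}
$$

Here $\epsilon_{ij}=1$ if $\eta_i\ge\eta_j$, and $\epsilon_{ij}=0$ otherwise.

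### 2.2 The Hamiltonian

Let $\mathbb C^n=\mathsf V_1\oplus\dots\oplus\mathsf V_r$ be the eigenspace decomposition of $U$, with the eigenvalues decreasing. The number $\mu_c$ of spins in $\mathsf V_c$ is conserved. Put $\mathsf V^\mu=\mathsf V_1^{\otimes\mu_1}\otimes\dots\otimes\mathsf V_r^{\otimes\mu_r}$, and let $u_i$ be the eigenvalue of $U$ on its $i$-th factor.

A state in the sector $\mu$ is determined by its component in $\mathcal H\otimes\mathsf V^\mu$. On this component we may replace $\kappa P_{ij}$ by $K_{ij}$ and $U_i$ by $u_i$. The Hamiltonian thereby becomes an operator on $\mathcal H$ alone.

It is convenient to write this operator with affine roots, as in [C]. Throughout, $\alpha$ runs over the positive real roots $e_a-e_b+l\delta$, where $a\ne b$ and either $l>0$, or $l=0$ and $a<b$. To such a root we attach the unitary involution $s_\alpha=(z_a/z_b)^lK_{ab}$. For $\beta=\sum\beta_ie_i+\beta_\delta\delta$ put

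$$
q^\beta=\exp\Big(-\sum_i\beta_iu_i-\beta_\delta L\Big),\qquad \beta(\xi)=\sum_i\beta_i\xi_i-\beta_\delta .
$$

The simple roots $\alpha^{(0)}=e_N-e_1+\delta$ and $\alpha^{(a)}=e_a-e_{a+1}$ give coordinates $q_a=q^{\alpha^{(a)}}$, and $p=q_0q_1\cdots q_{N-1}$. We let $q$ range over

$$
Q=\{0\le q_0<1,\ \ 0\le q_1,\dots,q_{N-1}\le1\}.
$$

Let $W=W(q)$ be the group generated by the transpositions $(a,a+1)$ with $q_a=1$. For the sector $\mu$ it is $S_{\mu_1}\times\dots\times S_{\mu_r}$. We write $i\sim j$ if $i\neq j$ lie in the same $W$-orbit. The point $q$ is *regular* if $W$ is trivial, that is, if $q\in Q^\circ=[0,1)^N$.

Expanding $V_u$ in a Fourier series, we get $H(q)=H_0+R(q)$, where $H_0=\sum D_i^2$ and

$$
R(q)=2k\sum_\alpha\frac{\alpha_\delta\, q^\alpha}{1-q^\alpha}s_\alpha-2k^2\sum_{a\ne b}\sum_{l\ge1}\frac{l\,p^l}{1-p^l}\Big(\frac{z_a}{z_b}\Big)^l. \tag{2.2}
$$

Terms with $\alpha_\delta=0$ are omitted. The operator $R(q)$ is bounded and is holomorphic in $q$ near $Q$. Hence $H(q)$ is self-adjoint with compact resolvent on the domain of $H_0$, which contains $\mathcal O$.

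### 2.3 The elliptic Dunkl operators

For regular $q$ define symmetric operators on $\mathcal O$ by

$$
Y_i=D_i+k\sum_\alpha\frac{\alpha_i\,q^\alpha}{1-q^\alpha}\,s_\alpha . \tag{2.3}
$$

When all $q_a>0$, summing the series gives, in the physical gauge,

$$
Y_i=-\mathrm i\frac{\partial}{\partial x_i}+k\sum_{j\ne i}\varphi_{u_i-u_j}(x_i-x_j)K_{ij},\qquad
\varphi_u(x)=\mathrm i\,\frac{\theta'(0)\,\theta(x+\mathrm iu)}{\theta(x)\,\theta(\mathrm iu)} . \tag{2.4}
$$

Here $\theta$ is the odd Jacobi theta function with zeros $2\pi\mathbb Z+\mathrm iL\mathbb Z$. These are the operators of [BFV]. They satisfy

$$
[Y_i,Y_j]=0,\qquad \sum_iY_i^2=H(q)+2k^2\Phi,\qquad \Phi=\sum_\alpha w_\alpha,\quad w_\alpha=\frac{q^\alpha}{(1-q^\alpha)^2}. \tag{2.5}
$$

For the second identity see also [Ch, §3]. The terms with three distinct indices cancel by Fay's identity. The others are evaluated using

$$
\mathrm i\varphi_u'=V_u,\qquad \varphi_u(x)\varphi_u(-x)=V_0(x)+\sum_m\frac1{4\sinh^2\frac{u+mL}2}.
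$$

By analyticity, (2.5) holds for all complex $q$ near $Q$ at which (2.3) is defined.

## 3. The rational Cherednik algebra and its centre

Fix $W$ as above. In the algebra $\mathbb C(\lambda_1,\dots,\lambda_N)[y_1,\dots,y_N]\rtimes W$, with transpositions $s_{ij}$, consider the commuting elements

$$
\nabla_i=y_i-k\sum_{j\sim i}(\lambda_i-\lambda_j)^{-1}s_{ij}.
$$

The rational Cherednik algebra at $t=0$ is the subalgebra $\mathsf H$ generated by the $\lambda_i$ and by $\mathsf A=\mathbb C[\nabla]\rtimes W$. It is defined over $\mathbb R$ and graded by $\deg\nabla_i=1$, $\deg\lambda_i=-1$. Let $Z$ be its centre. Write $Z_0$ for the part of degree zero and $Z_+$ for the span of the parts of positive degree.

For an irreducible right $W$-module $\nu$, on which the $\lambda_i$ act by zero, put $\Delta(\nu)=\nu\otimes_{\mathbb C[\lambda]\rtimes W}\mathsf H$.

**Proposition 1** ([EG], [G]).

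(a) *Multiplication identifies $\mathbb C[\lambda]\otimes\mathsf A$ with $\mathsf H$. The centre lies in $\mathbb C(\lambda)[y]^W$ and contains $\mathbb C[\nabla]^W$.*

(b) *For each maximal ideal $\mathfrak m\subset Z$, the quotient $\mathsf H/\mathfrak m\mathsf H$ is a matrix algebra. Its simple module is the regular representation of $W$.*

(c) *The module $\Delta(\nu)/\Delta(\nu)\mathbb C[\nabla]^W_+$ has a simple head $\mathsf L(\nu)$. These heads are pairwise non-isomorphic.*

Part (b) is [EG, Theorem 1.7], together with the smoothness of the Calogero–Moser space of a symmetric group for $k\ne0$. Part (c) is due to Gordon.

For $c\in Z$ let $\bar c\in\mathsf A$ be determined by $c-\bar c\in\sum\lambda_i\mathsf H$. Let $\mathsf A$ act on $\mathbb C[x]$ by $s_{ij}\mapsto K_{ij}$ and $\nabla_i\mapsto-\mathrm iT_i$, where

$$
T_i=\frac\partial{\partial x_i}+k\sum_{j\ne i}\frac{1}{x_i-x_j}(1-K_{ij})
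$$

are the rational Dunkl operators of the full symmetric group. The next statement is closely related to the description of $\operatorname{End}\Delta(\nu)$ in [B].

**Proposition 2.** *The space $\mathcal S=\{g\in\mathbb C[x]:\bar c\,g=0\text{ for all }c\in Z_+\}$ contains every irreducible $W$-module exactly once. The algebra $Z_0$ acts on these summands by pairwise different characters.*

*Proof.* Let $a\mapsto a^t$ be the anti-involution of $\mathsf A$ that fixes the $\nabla_i$ and inverts group elements. We first show that $\bar c^{\,t}=\bar c$.

Identify $\mathbb C(\lambda)[y]\rtimes W$ with $\mathbb C(\lambda)\otimes\mathsf A$. Left multiplication by $y_i$ commutes with the $\lambda_j$ and with right multiplication by $\mathsf A$. It is therefore left multiplication by
$$\tilde y_i=\nabla_i+k\sum_{j\sim i}(\lambda_i-\lambda_j)^{-1}s_{ij}$$
in the *tensor product* algebra $\mathbb C(\lambda)\otimes\mathsf A$. Thus $c$ corresponds to $c(\lambda,\tilde y)$, whose value at $\lambda=0$ is $\bar c$. The $\tilde y_i$ commute and are fixed by $t$, which proves the claim.

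The operator $\sum_i x_iT_i=\sum_ix_i\partial_{x_i}+k\sum_{i<j}(1-K_{ij})$ is invertible in each positive degree. Hence the functionals $g\mapsto(a g)(0)$, $a\in\mathbb C[\nabla]$, separate polynomials. Let $\mathbf e$ be the symmetrizer of $W$. By a dimension count, the map
$$a\mathbf e\mapsto\big(g\mapsto(a^tg)(0)\big)$$
identifies $\mathsf A\mathbf e$ with the graded dual of $\mathbb C[x]$. Since $\bar c^{\,t}=\bar c$, the operator dual to $\bar c$ is left multiplication by $\bar c$.

On the other hand, $\mathsf A\cong\mathsf H/\sum\lambda_i\mathsf H\cong\bigoplus_\nu\nu^*\otimes\Delta(\nu)$, and the action of $c$ on this module is also left multiplication by $\bar c$. Consequently

$$
\mathcal S^*\cong\bigoplus_\nu\nu^*\otimes\big(\Delta(\nu)/\Delta(\nu)Z_+\big)\mathbf e .
$$

The module $\Delta(\nu)$ is non-negatively graded and is generated by its degree zero part $\nu$. So central elements of negative degree annihilate it, and $Z_0$ acts on it by a character $\omega_\nu$. Thus $Z$ acts on $\Delta(\nu)/\Delta(\nu)Z_+$ by scalars. This module is semisimple by (b), and hence equals $\mathsf L(\nu)$ by (c). By (b), $\dim\mathsf L(\nu)\mathbf e=1$.

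Finally, a central character admits only one simple module, so the $\omega_\nu$ are distinct. ∎

## 4. The Cherednik algebra in the elliptic model

Fix $q\in Q$ and let $W=W(q)$. For small $\lambda\in\mathbb C^N$, let $Y_i(\lambda)$ be the operator (2.3) with $q^\alpha$ replaced by $q^\alpha e^{-\sum\alpha_j\lambda_j}$. The following construction is that of [EFMV, Ch], adapted to allow a twist.

**Proposition 3.** *For $c\in Z$ and $f\in\mathcal O$ the limit*
$$I_cf=\lim_{\lambda\to0}c(\lambda,Y(\lambda))f$$
*exists in $\mathcal O$. The operators $I_c$ form a commutative algebra which commutes with $W$ and contains $H(q)$. For real $c$ they are symmetric.*

*Suppose that $c$ is homogeneous of degree $d\ge0$, and that the lowest Taylor term of $f$ at $x=0$ is $g$, of degree $b$. Then*
$$
I_cf=\bar c\,g+(\text{terms of degree}>b-d). \tag{4.1}
$$

*Proof.* Let $\mathcal M$ be the space of functions of $(x,\lambda)$ analytic near $\mathbb T\times\{0\}$, and let $K^\vee_{ij}$ exchange $\lambda_i$ and $\lambda_j$. By (2.4), and by continuity when some $q_a$ vanish, the $Y_i(\lambda)$ are equivariant under simultaneous permutations of $x$ and $\lambda$ by $W$. So the assignment $y_i\mapsto Y_i(\lambda)$, $s_{ij}\mapsto K_{ij}K_{ij}^\vee$ defines an action on $\mathcal M$ with denominators in $\lambda$ allowed.

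The polar part of $Y_i(\lambda)$ is $k\sum_{j\sim i}(\lambda_i-\lambda_j)^{-1}K_{ij}$. Hence $\nabla_i$ acts by

$$
z_i\frac{\partial}{\partial z_i}+\frac k2\sum_{j\ne i}\frac{z_i+z_j}{z_i-z_j}(1-K_{ij})+k\sum_{j\sim i}\frac{1}{\lambda_i-\lambda_j}K_{ij}(1-K^\vee_{ij})+\sum_{j\neq i}b_{ij}K_{ij},
$$

with $b_{ij}\in\mathcal M$. This operator preserves $\mathcal M$, so $\mathcal M$ is an $\mathsf H$-module. The centre acts on $\mathcal M/\sum\lambda_i\mathcal M=\mathcal O$ and commutes with $W$. This action is $c\mapsto I_c$.

For real $c$ and generic small real $\lambda$, the operator $c(\lambda,Y(\lambda))$ is a real polynomial in commuting symmetric operators. Its limit is therefore symmetric. For
$$c=\sum_i\nabla_i^2=\sum_i y_i^2-k^2\sum_{i}\sum_{j\sim i}(\lambda_i-\lambda_j)^{-2},$$
formula (2.5) gives $I_c=H(q)+\text{const}$.

Finally, $I_cf$ is the value of $\bar c f\in\mathcal M$ at $\lambda=0$. Each $\nabla_i$ lowers the order in $(x,\lambda)$ by at most one. On polynomials independent of $\lambda$, its lowering part is $-\mathrm iT_i$. This proves (4.1). ∎

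For regular $q$, the $I_c$ are just the polynomials in $Y_1,\dots,Y_N$.

## 5. Decomposition into joint eigenspaces

### 5.1 Irreducibility of the eigenspaces

**Lemma 1.** *Every eigenvector of $H(q)$ belongs to $\mathcal O$. If an eigenvector depends analytically on parameters as an element of $\mathcal H$, then it is jointly analytic in $x$ and the parameters.*

The proof is given in Appendix A.

**Theorem 1.** *For every $k>0$ and $q\in Q$, the space $\mathcal H$ is the orthogonal sum of the joint eigenspaces of the operators $I_c$. Each joint eigenspace is an irreducible $W$-module. For regular $q$, the joint spectrum of $Y_1,\dots,Y_N$ is simple and no joint eigenvector vanishes at $x=0$.*

*Proof.* The eigenspaces of $H(q)$ are finite-dimensional and lie in $\mathcal O$. On each of them the $I_c$ with real $c$ act by commuting Hermitian matrices. This gives the decomposition.

Let $\mathcal F$ be a joint eigenspace, with character $\omega$. The lowest Taylor terms of its elements span a space $\operatorname{gr}\mathcal F\subset\mathbb C[x]$. By analyticity, this space is isomorphic to $\mathcal F$ as a $W$-module.

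Compare the equation $I_cf=\omega(c)f$ with (4.1). For $d>0$ we get $\bar c\,g=0$, and for $d=0$ we get $\bar c\,g=\omega(c)g$. Hence $\operatorname{gr}\mathcal F$ lies in $\mathcal S$, and $Z_0$ acts on it by a single character. By Proposition 2 it is irreducible.

If $W$ is trivial, then $\mathcal S$ consists of the constants. ∎

### 5.2 The eigenvectors at regular twist

**Proposition 4.** *There are unique real-analytic families $f_\eta(q)\in\mathcal O$ and $\chi_\eta(q)\in\mathbb R^N$ on $Q^\circ$, indexed by $\eta\in\mathbb Z^N$, such that*

$$
Y_if_\eta=\chi_{\eta,i}f_\eta,\qquad f_\eta|_{x=0}=1,\qquad f_\eta|_{q=0}=E_\eta .
$$

*For every $q\in Q^\circ$ the $f_\eta(q)$ form an orthogonal basis of $\mathcal H$.*

*Proof.* Fix $q^*$ and an energy cutoff outside the spectrum of $H(q^*)$. The spectral projection $\Pi(q)$ below the cutoff has finite rank and is analytic near $q^*$ [K, Ch. VII]. The operators $Y_i\Pi(q)$ are analytic too, because $D_i$ is $H_0$-bounded.

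By Theorem 1, some real linear combination of these operators has simple spectrum on the range of $\Pi(q^*)$. So all joint eigenvalues and eigenlines below the cutoff are analytic near $q^*$.

Along such a branch, the energy varies by at most the variation of $R(q)$. Hence every branch continues along every path in $Q^\circ$. Since $Q^\circ$ is simply connected, the branches are labelled by their values at $q=0$. The normalization is analytic by Lemma 1 and Theorem 1. ∎

The eigenvector is recovered explicitly from its eigenvalue. Expand $Y_i=-\mathrm iT_i+\sum_{e\ge0}Y_i^{(e)}$ at $x=0$, where $Y_i^{(e)}$ raises the degree by $e$. The homogeneous Taylor terms of $f_\eta$ are determined by $f^{(0)}=1$ and

$$
\Big(d+1+k\sum_{i<j}(1-K_{ij})\Big)f^{(d+1)}=\mathrm i\sum_ix_i\Big(\chi_{\eta,i}f^{(d)}-\sum_{e\le d}Y_i^{(e)}f^{(d-e)}\Big). \tag{5.1}
$$

## 6. Norms of the eigenvectors at regular twist

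### 6.1 The transport equation

Define derivations of functions of $q$ by $\vartheta_iq^\beta=\beta_iq^\beta$ and $\vartheta_\delta q^\beta=\beta_\delta q^\beta$. Thus $\vartheta_i=-\partial/\partial u_i$, and $\vartheta_\delta=p\,\partial/\partial p$ at fixed twist.

**Lemma 2.** *Put $M=k\sum_\alpha w_\alpha s_\alpha$. Then*
$$
\sum_j(\vartheta_jY_i)Y_j-\vartheta_\delta Y_i=[M,Y_i]+k^2\vartheta_i\Phi . \tag{6.1}
$$

*Proof.* From (2.2) and (2.3),
$$
\vartheta_jY_i=\vartheta_iY_j,\qquad \sum_j\vartheta_jY_j=2M,\qquad \vartheta_iH=2\vartheta_\delta Y_i .
$$
Applying $\vartheta_i$ to the second identity in (2.5) gives
$$
2\sum_j(\vartheta_jY_i)Y_j+\sum_j[Y_j,\vartheta_jY_i]=2\vartheta_\delta Y_i+2k^2\vartheta_i\Phi .
$$
Applying $\vartheta_j$ to $[Y_j,Y_i]=0$ and summing over $j$ gives $\sum_j[Y_j,\vartheta_jY_i]=-2[M,Y_i]$. Together these give (6.1). ∎

**Proposition 5.** *Let $f=f_\eta$, $\chi=\chi_\eta$ and $\mathfrak D=\sum_j\chi_j\vartheta_j-\vartheta_\delta$. For all $k>0$, the following hold throughout $Q^\circ$:*
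$$
\mathfrak D\chi_i=k^2\vartheta_i\Phi,\qquad \mathfrak D\log\|f\|^2=\sum_j\vartheta_j\chi_j-2k\Phi . \tag{6.2}
$$

*Proof.* Apply $\mathfrak D$ to $(Y_i-\chi_i)f=0$. By (6.1),
$$(\mathfrak DY_i)f=-(Y_i-\chi_i)Mf+k^2(\vartheta_i\Phi)f.$$
Hence
$$
(Y_i-\chi_i)(\mathfrak Df-Mf)=(\mathfrak D\chi_i-k^2\vartheta_i\Phi)f .
$$
Pairing with $f$ shows that the right side vanishes. This is the first equation.

By Theorem 1, $\mathfrak Df-Mf$ is now a multiple of $f$. At $x=0$ we have $f=s_\alpha f=1$ and $\mathfrak Df=0$. Therefore $\mathfrak Df=(M-k\Phi)f$, and
$$\mathfrak D\|f\|^2=2\langle f,Mf\rangle-2k\Phi\|f\|^2.$$
Finally, the Hellmann–Feynman identity gives
$$2\langle f,Mf\rangle=\sum_j\langle f,(\vartheta_jY_j)f\rangle=\|f\|^2\sum_j\vartheta_j\chi_j .$$
∎

### 6.2 The norm formula

Treat $\xi\in\mathbb C^N$ and $k$ as independent variables. Let $S=\sum_{\beta\ne0}S_\beta(\xi,k)q^\beta$ be the power series in $q_0,\dots,q_{N-1}$ that solves the Hamilton–Jacobi equation

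$$
\sum_j\xi_j\vartheta_jS-\vartheta_\delta S+\frac12\sum_j(\vartheta_jS)^2=k^2\Phi . \tag{6.3}
$$

Its coefficients are the rational functions determined by

$$
\beta(\xi)S_\beta=k^2\Phi_\beta-\frac12\sum_{\gamma+\gamma'=\beta}\Big(\sum_j\gamma_j\gamma_j'\Big)S_\gamma S_{\gamma'} .
$$

Here $\Phi_\beta=m$ if $\beta=m\alpha$ for a real root $\alpha$, and $\Phi_\beta=0$ otherwise.

**Theorem 2.** (a) *The $S_\beta$ have poles only where some $\xi_i-\xi_j$ is an integer. Away from these hyperplanes, $S$ converges for small $q$, locally uniformly in $(\xi,k)$.*

(b) *Suppose that none of $k,2k,\dots,(N-1)k$ is an integer. Then the joint eigenvalue, the energy and the norm of $f_\eta$ are*
$$
\chi_{\eta,i}=\xi_i+\vartheta_iS,\qquad \mathcal E_\eta=\sum_i\xi_i^2+2\vartheta_\delta S, \tag{6.4}
$$
$$
\boxed{\ \|f_\eta\|^2=\|E_\eta\|^2\,\frac{\exp(-\partial S/\partial k)}{\det\big(\delta_{ij}+\vartheta_i\,\partial S/\partial\xi_j\big)}\ } \tag{6.5}
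$$
*Here $\xi=\xi(\eta)$ is substituted after differentiation, and $\|E_\eta\|^2$ is the product (2.1). The right sides, initially defined for small $q$, continue analytically to all of $Q^\circ$, and the identities hold there.*

(c) *For the remaining $k>0$, the Taylor coefficients of $\chi_\eta$, $\mathcal E_\eta$ and $\|f_\eta\|^2$ at $q=0$ are the limits of those given by (b).*

The proof is given in Appendix B. The determinant in (6.5) is the Jacobian of the eigenvalues with respect to the quantum numbers. To first order,

$$
\frac{\|f_\eta\|^2}{\|E_\eta\|^2}=1-2k\sum_{a=0}^{N-1}\frac{\alpha^{(a)}(\xi)-k}{\alpha^{(a)}(\xi)^2}\,q_a+O(q^2).
$$

**Example.** For $N=2$ and $q_0=0$, equation (6.3) can be solved in closed form. Put
$$\Lambda=\xi_1-\xi_2,\qquad t=\frac{1+q_1}{1-q_1},\qquad X=\operatorname{sgn}(\Lambda)\sqrt{\Lambda^2+k^2(t^2-1)}.$$
Then $\chi_1-\chi_2=X$, the determinant is $\Lambda/X$, and $e^{\partial S/\partial k}=(kt+X)/(k+\Lambda)$. Hence
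$$
\|f_\eta\|^2=\|E_\eta\|^2\,\frac{X(k+\Lambda)}{\Lambda(kt+X)} .
$$
For $\Lambda>0$, the ratio $\|f_\eta\|^2/\|E_\eta\|^2$ tends to $(k+\Lambda)/2\Lambda$ as $q_1\to1$. This gives the norm of the symmetric Jack polynomial with value $1$ at $x=0$. For $\Lambda<0$ the norm diverges, since the limiting eigenvector is antisymmetric and vanishes at $x=0$.

## 7. Eigenbases of the spin model and their norms

### 7.1 Arbitrary twist

Fix any $q\in Q$. Put $v=(N-1,\dots,1,0)$ and let $q(\varepsilon)$ be the point obtained by the shift $\lambda=\varepsilon v$. Explicitly, $q_0(\varepsilon)=q_0e^{(N-1)\varepsilon}$ and $q_a(\varepsilon)=q_ae^{-\varepsilon}$ for $a\geq1$. This point is regular for small $\varepsilon>0$.

**Proposition 6.** *For each $\eta$ there is an integer $b_\eta\ge0$ such that*
$$F_\eta=\lim_{\varepsilon\downarrow0}\varepsilon^{b_\eta}f_\eta(q(\varepsilon))$$
*exists and is non-zero. The $F_\eta$ form an orthogonal basis of $\mathcal H$, and*
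$$I_cF_\eta=\Big(\lim_{\varepsilon\downarrow0} c\big(\varepsilon v,\chi_\eta(q(\varepsilon))\big)\Big)F_\eta .$$

*Proof.* Choose a cutoff outside the spectrum of $H(q)$, with spectral projection $\Pi(\varepsilon)$ for $H(q(\varepsilon))$. The commuting Hermitian operators $\varepsilon Y_i\Pi(\varepsilon)$ are analytic at $\varepsilon=0$. A suitable real combination of them has simple spectrum on the range of $\Pi(\varepsilon)$ for small $\varepsilon>0$.

By Rellich's theorem [K, Ch. II, §6], this combination has an orthonormal eigenbasis analytic at $\varepsilon=0$. For $\varepsilon>0$, each member $g(\varepsilon)$ of this basis is proportional to one $f_\eta$. Every $\eta$ occurs for a large enough cutoff, since its energy stays bounded as $\varepsilon\downarrow0$.

By Lemma 1, $g$ is analytic in $(x,\varepsilon)$. Let $b_\eta$ be the order of vanishing of $g(\varepsilon)|_{x=0}$ at $\varepsilon=0$. Then $F_\eta$ is a non-zero multiple of $g(0)$.

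Regard $g$ as an element of $\mathcal M$ by setting $\varepsilon=\lambda_1-\lambda_2$. Apply $c$ and let $\lambda=\varepsilon v$ tend to zero. This gives the eigenvalue. ∎

Now let $q$ correspond to the sector $\mu$, and let $G=\prod_c\mathrm U(\mathsf V_c)$ be the group of unitary matrices commuting with $U$. Put $\mathfrak A=\sum_{w\in S_N}\kappa^{\ell(w)}K_wP_w$. In each joint eigenspace $\mathcal F\subset\mathcal H$ choose one vector $F=F_\eta$, and define an operator on $\mathsf V^\mu$ by

$$
\pi_F=\frac{\dim\mathcal F}{|W|}\sum_{w\in W}\kappa^{\ell(w)}\frac{\langle F,K_wF\rangle}{\|F\|^2}P_w .
$$

**Theorem 3.** *Let $\mathsf v$ run through an orthonormal basis of the image of $\pi_F$, for each chosen $F$. The vectors $\mathfrak A(F\otimes\mathsf v)$ form an orthogonal eigenbasis of the Hamiltonian (1.1) in the sector $\mu$. Their norms are*
$$
\|\mathfrak A(F_\eta\otimes\mathsf v)\|^2=\frac{N!\,|W|}{\dim\mathcal F}\ \lim_{\varepsilon\downarrow0}\varepsilon^{2b_\eta}\|f_\eta(q(\varepsilon))\|^2, \tag{7.1}
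$$
*where $\|f_\eta\|^2$ is given by Theorem 2. Each joint eigenspace of the integrals $I_c$ in this sector is one irreducible $G$-module. In particular, their joint spectrum is simple if $U$ has distinct eigenvalues.*

*Proof.* By Theorem 1, $\mathcal F$ is irreducible. Schur orthogonality then shows that $\pi_F$ is the action of a primitive self-adjoint idempotent of $\mathbb CW$. By Schur–Weyl duality, its image is zero or irreducible under $G$.

We have $\mathfrak A^2=N!\,\mathfrak A$, and $P_w\mathsf V^\mu\perp\mathsf V^\mu$ for $w\notin W$. Therefore
$$
\langle\mathfrak A(F\otimes\mathsf v),\mathfrak A(F\otimes\mathsf v')\rangle=\frac{N!\,|W|}{\dim\mathcal F}\,\|F\|^2\langle\mathsf v,\pi_F\mathsf v'\rangle .
$$

Since $F$ generates $\mathcal F$ under $W$, the vectors $\mathfrak A(F\otimes\mathsf v)$ span $\mathfrak A(\mathcal F\otimes\mathsf V^\mu)$. By Theorem 1, the sector is the orthogonal sum of these spaces. Proposition 6 now gives (7.1). ∎

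For $U=0$, the integrals of [Ch] therefore separate the $SU(n)$ multiplets of the elliptic model at every nome.

### 7.2 The Gelfand–Zetlin basis

Take $r=n$ and $q_0=0$. Let $q_a=1$ inside the blocks of $\mu$ and $q_a=0$ between them. Then $H(q)=H_0$.

**Proposition 7.** *For this choice of $q$, the basis of Theorem 3 is the basis of [TU], up to normalization.*

*Proof.* The monodromy matrix of [TU] is the ordered product over $i$ of the matrices with entries $\delta_{ab}+e^{(i)}_{ba}/(t-\kappa d_i)$. Here $e^{(i)}_{ba}$ is a matrix unit on the $i$-th spin. The Gelfand–Zetlin algebra is generated by the quantum determinants $A_m(t)$ of its upper left $m\times m$ blocks.

Put $N_m=\mu_1+\dots+\mu_m$. Project onto the spin configurations in which exactly the first $N_m$ colours are at most $m$. In an entry of the $m\times m$ block, the only surviving terms have all intermediate indices at most $m$ and trivial factors at the sites $i>N_m$. So on the component in $\mathcal H\otimes\mathsf V^\mu$, the operator $A_m(t)$ acts as the quantum determinant for the first $N_m$ sites:
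$$\prod_{i\le N_m}\frac{t+1-\kappa d_i}{t-\kappa d_i}.$$
Its coefficients lie in $\mathbb C[D]^W$.

For our $q$, the $Y_i(\lambda)$ lie in the degenerate affine Hecke algebra generated by the $D_i$ and $W$. The subalgebra $\mathbb C[D]^W$ is central in it, and so commutes with the $I_c$. Hence our basis vectors are Gelfand–Zetlin eigenvectors. The Gelfand–Zetlin spectrum is simple [TU], so the two bases agree. ∎

## 8. Concluding remarks

The eigenbasis of [TU] belongs to a family of orthogonal eigenbases defined for all nomes and real twists. For $n=1$, Theorem 3 also gives the norms in the scalar elliptic model.

Unlike the trigonometric formulas, (6.5) is not a finite product. We have not determined the domain of convergence of $S$, so at a general twist, including $U=0$, formula (7.1) involves analytic continuation. It would be useful to sum $S$ over the twist variables at each order in $p$, as in the example of Section 6.2. We have also left open a combinatorial rule for the $W$-type of $F_\eta$.

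## Appendix A. Proof of Lemma 1

We use a weighted estimate of Combes–Thomas type [CT]. Let $\mathcal P_m$ be the span of the monomials $z^\eta$ with all $|\eta_i|\le m$. Let $\mathsf N$ be the operator equal to $m$ on $\mathcal P_m\ominus\mathcal P_{m-1}$. It commutes with $H_0$ and the $K_{ij}$, because these symmetric operators preserve every $\mathcal P_m$.

The unitary operator $z_a/z_b$ and its inverse map $\mathcal P_m$ into $\mathcal P_{m+1}$. So $z_a/z_b$ is block tridiagonal with respect to $\mathsf N$. For $\Omega=\exp(\epsilon\min(\mathsf N,m_0))$ it follows that
$$\|\Omega(z_a/z_b)\Omega^{-1}\|\le2e^\epsilon-1 .$$
The coefficients in (2.2) decay geometrically in $l$. Hence, for small $\epsilon>0$, we have $\|\Omega R(q)\Omega^{-1}\|\le C$ uniformly in $m_0$. The bound is also locally uniform for complex $q$ near $Q$.

Let $H(q)f=\mathcal Ef$. Then
$$(H_0-\mathcal E)\Omega f=-(\Omega R\Omega^{-1})\Omega f.$$
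Let $\Pi_0$ be the spectral projection of $H_0$ onto $[0,|\mathcal E|+2C]$. We obtain $\|(1-\Pi_0)\Omega f\|\le\frac12\|\Omega f\|$. The range of $\Pi_0$ lies in a fixed $\mathcal P_m$, so
$$\|\Omega f\|\le2\|\Pi_0\Omega f\|\le C'\|f\|.$$
Letting $m_0\to\infty$ gives $\|e^{\epsilon\mathsf N}f\|\le C'\|f\|$.

Now let $g\in\mathcal P_m$. By Bernstein's inequality, $|g|\ge\frac12\max_{\mathbb T}|g|$ on a cube of side $\text{const}/(m+1)$. The weighted measure of such a cube is at least a constant times a fixed negative power of $m+1$. Thus $\max_{\mathbb T}|g|\le C''(m+1)^A\|g\|$ for some $A$. On the strip $|\operatorname{Im}x_j|\le\epsilon/2N$, this bound is multiplied by at most $e^{m\epsilon/2}$.

So the expansion of $f$ in the eigenspaces of $\mathsf N$ converges uniformly on this strip. The convergence is locally uniform in complex parameters, which proves both statements. ∎

## Appendix B. Proof of Theorem 2

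The idea is to show that the Taylor coefficients of the eigenvalues and norms are rational functions of $(\xi,k)$. The transport equations then determine them.

**Step 1: reflections of the Jack polynomials.** Let $\alpha$ be a simple root. The coefficient of $q^\alpha$ in (6.1) is the Hecke relation
$$D_is_\alpha=s_\alpha\big(D_i-\alpha_i\,\alpha(D)\big)+k\alpha_i.$$
Let the affine Weyl group $\widehat W$ act on $\mathbb C^N$ by $(s_\alpha\zeta)_i=\zeta_i-\alpha_i\,\alpha(\zeta)$. Write $E[\zeta]$ for the normalized Jack polynomial with joint eigenvalue $\zeta$.

If $\alpha(\zeta)\ne0$, the Hecke relation shows that $(s_\alpha-k/\alpha(\zeta))E[\zeta]$ is zero or has eigenvalue $s_\alpha\zeta$. Evaluating at $x=0$ gives

$$
s_\alpha E[\zeta]=\frac k{\alpha(\zeta)}E[\zeta]+\Big(1-\frac k{\alpha(\zeta)}\Big)E[s_\alpha\zeta]. \tag{B.1}
$$

The last coefficient vanishes whenever $s_\alpha\zeta$ is not a joint eigenvalue.

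**Step 2: universal series.** Let $k\in\mathbb C$, and let $\xi\in\mathbb C^N$ satisfy $\xi_i-\xi_j\notin\mathbb Z$ for $i\neq j$. Consider the space $\ell^1(\widehat W)$ with basis $[w]$. Put $D_i[w]=(w\xi)_i[w]$, and define the simple reflections by (B.1), with $[w]$ in place of $E[w\xi]$.

For every other positive root, fix an expression of $s_\alpha$ as a product of at most $2\operatorname{ht}\alpha$ simple reflections. Define $B_i=Y_i-D_i$ by (2.3). We shall not need any relations among these operators.

For each $w\ne1$, fix an index $i=i(w)$ such that $h_w=(w\xi)_i-\xi_i$ is not identically zero. Then $h_w$ is either a non-zero integer or of the form $\xi_j-\xi_i+m$ with $j\neq i$ and $m\in\mathbb Z$. So $|h_w|$ is bounded below, uniformly in $w$ and locally uniformly in $\xi$.

Consider the following equations for a vector $\mathsf F=\sum\mathsf F(w)[w]$, a linear functional $\mathsf G$ and $\chi\in\mathbb C^N$:

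$$
\begin{gathered}
\mathsf F(1)=\mathsf G([1])=1,\qquad \chi_j=\xi_j+(B_j\mathsf F)(1)\quad(1\le j\le N),\\
h_w\mathsf F(w)=\big((\chi_i-\xi_i-B_i)\mathsf F\big)(w),\qquad h_w\mathsf G([w])=\mathsf G\big((\chi_i-\xi_i-B_i)[w]\big)\quad (w\ne1,\ i=i(w)).
\end{gathered} \tag{B.2}
$$

Since $B_i$ vanishes at $q=0$, these equations have a unique solution in formal power series in $q$. Each Taylor coefficient of $\mathsf F$ and $\mathsf G$ has finite support. All entries are rational in $(\xi,k)$, with poles only where some $\xi_i-\xi_j\in\mathbb Z$. The same is true of the coefficients of $\chi$ and of
$$\rho=\mathsf G(\mathsf F)\Big/\Big(\sum_w\mathsf F(w)\Big)^2 .$$

The simple reflections have norm at most some $C$, locally uniformly in $(\xi,k)$. Hence
$$\|B_i\|\le|k|\sum_\alpha \frac{C^{2\operatorname{ht}\alpha}|q^\alpha|}{|1-q^\alpha|},$$
which tends to zero with $q$. For small $q$, the equation for $\mathsf F-[1]$ is therefore a holomorphic contraction of the unit ball of $\ell^1(\widehat W\setminus\{1\})$. So $\chi$ converges, locally uniformly in $(\xi,k)$.

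**Step 3: specialization.** Let $k$ be as in part (b) of the theorem, and let $\xi=\xi(\eta)$. Then $\xi_i-\xi_j\notin\mathbb Z$ for $i\ne j$. Consider those $[w]$ for which $w\xi$ is a joint eigenvalue of the $D_i$. By Step 1 their span is invariant, and the map $[w]\mapsto E[w\xi]$ intertwines the $D_i$ and the $s_\alpha$.

Let $f$ be the multiple of $f_\eta(q)$ whose component along $E_\eta$ is $1$. It satisfies
$$(D_i-\xi_i)f=(\chi_{\eta,i}-\xi_i-B_i)f .$$
By induction on the order in $q$, its Taylor coefficients are finite combinations of the $E[w\xi]$, and they obey the recursion for $\mathsf F$.

Since $Y_i$ is symmetric, the functional $\langle f,\cdot\rangle/\|E_\eta\|^2$ obeys the recursion for $\mathsf G$ on the invariant span. Also $f|_{x=0}=\sum_w\mathsf F(w)$. Hence, as power series in $q$,

$$
\chi_\eta=\chi,\qquad \|f_\eta\|^2=\|E_\eta\|^2\rho . \tag{B.3}
$$

**Step 4: integration.** The pairs $(\xi(\eta),k)$ of Step 3 are Zariski dense in $\mathbb C^{N+1}$. Indeed, this is already so for decreasing $\eta$, for which $\xi_i=\eta_i+k(N+1-2i)/2$. By Proposition 5 and (B.3), the equations

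$$
\mathfrak D\chi_i=k^2\vartheta_i\Phi,\qquad\mathfrak D\log\rho=\sum_j\vartheta_j\chi_j-2k\Phi \tag{B.4}
$$

therefore hold in $\mathbb C(\xi,k)[[q]]$.

We have $\mathfrak Dq^\beta=\beta(\xi)q^\beta+\text{higher terms}$, and $\beta(\xi)\ne0$ in $\mathbb C(\xi,k)$ for $\beta\ne0$. So the first equation in (B.4) has only one solution with constant term $\xi$. Applying $\vartheta_i$ to (6.3) shows that $\xi_i+\vartheta_iS$ is such a solution. Thus $\chi_i=\xi_i+\vartheta_iS$.

Equation (6.3) now expresses $\vartheta_\delta S$ through $\chi$. So all the series $\vartheta_iS$ and $\vartheta_\delta S$ converge and have only the stated poles. For each $\beta\ne0$, one of the integers $\beta_i,\beta_\delta$ is non-zero. This proves part (a). The energy in (6.4) follows from (2.5) and (6.3).

Put $J=\det(\partial\chi_i/\partial\xi_m)$. Differentiating the first equation in (B.4) with respect to $\xi_m$ gives
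$$
\mathfrak D\frac{\partial\chi_i}{\partial\xi_m}=-\sum_j(\vartheta_j\chi_i)\frac{\partial\chi_j}{\partial\xi_m},\qquad\text{and hence}\qquad \mathfrak D\log J=-\sum_j\vartheta_j\chi_j .
$$
Differentiating (6.3) with respect to $k$ gives $\mathfrak D(\partial S/\partial k)=2k\Phi$. Together with (B.4), this yields
$$
\mathfrak D\big(\log\rho+\log J+\partial S/\partial k\big)=0 .
$$
The series in parentheses has no constant term, so it vanishes. This proves (6.5) for small $q$. The left sides of (6.4) and (6.5) are analytic on $Q^\circ$ by Proposition 4, which completes part (b).

**Step 5: the remaining couplings.** Each Taylor coefficient of $f$ lies in a space $\mathcal P_m$ that does not depend on $k$. It is determined from the lower coefficients by the equations for $(D_i-\xi_i)f$ in Step 3. On $\mathcal P_m$, the $D_i$ and the scalar product are continuous in $k>0$, and the joint spectrum of the $D_i$ is simple. So all Taylor coefficients of $f_\eta$, $\chi_\eta$ and $\|f_\eta\|^2$ are continuous in $k>0$. This proves part (c). ∎
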